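# A short proof that coinductive infinitary rewriting is strongly convergent rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Hansen, Hendriks, Polonsky and Silva proved that strongly convergent term rewriting of arbitrary ordinal length is the relation $\mu R.\,\nu S.\,({\to_\varepsilon}\cup\overline R)^*;\overline S$, and that it is also the relation derived by their non-well-founded proof trees. We give a shorter, self-contained proof of both statements. All three relations are the least preorder that contains the root steps and satisfies one coinduction rule. The proof does not use the theorem that a reduction has finitely many root steps. It does not project reductions onto subterms, and it does not assign ordinal ranks to proof trees.

## 1. Introduction

### Known results

Strongly convergent reductions [6] are ordinal-indexed rewrite sequences in which, at every limit ordinal, the terms converge and the depth of the steps tends to infinity. The main theorem of Endrullis, Hansen, Hendriks, Polonsky and Silva [1, Theorem 5.2, together with Theorem 4.8] describes the resulting relation without ordinals or a metric, both as a nested fixed point and by proof trees. It holds for every term rewriting system.

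Their proof has four main ingredients.

1. A strongly convergent reduction has finitely many steps at each depth. This is quoted from [7] and used to cut a reduction at all of its root steps.
2. Each piece between root steps is projected onto the arguments of the root symbol. This selects transfinite subsequences of non-consecutive steps. One needs these to be strongly convergent reductions again, with the right endpoints and no greater length. Ingredients 1 and 2 then drive a corecursive translation of reductions into proof trees.
3. Proof trees are ranked by countable ordinals. Two inductions on the rank lead from trees to the fixed point and from trees to reductions.
4. A reduction is assembled by concatenating reductions of increasing depth.

Cerda and Saurin [2] quote the first-order theorem from [1]. They extend it to many-sorted terms with inductive and coinductive constructors, using ordinal-annotated relations. I know of no simpler proof of the first-order theorem than that of [1].

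For the infinitary $\lambda$-calculus, Endrullis and Polonsky [5] and Czajka [3, Theorem 6.4] prove a related equivalence. Their coinductive relations describe reductions of length at most $\omega$, so their results include a compression property. Compression fails for general term rewriting systems [4; 1, Section 1], so those results do not give the present theorem.

### What is new

We prove the full theorem without ingredients 1, 2 and 3.

The main new step is Lemma 3. We keep one reduction fixed and compare the subterms at *the same position at two different times*. These pairs already form a coinductive invariant, so no other reduction has to be constructed. This is the only transfinite induction in the paper.

The argument is organised by characterising infinitary rewriting as the least *closed* relation, defined in Section 2. The fixed-point theorem then needs no proof trees, and the theorem about proof trees needs no ordinals.

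Three ideas are borrowed.

- Lemma 4 uses the concatenation argument of [1], that is, ingredient 4.
- Rule (C) below appears in [1, Section 9] as a property of reductions of length at most $\omega$ in left-linear systems (`ored_liftR`). The same section contains a version of the argument for Lemma 1.
- Transfinite induction with a coinduction at limit stages is the pattern used in [5] and [3].

The only result we assume is the Knaster–Tarski theorem [8]. A monotone map $H$ on a powerset has a least fixed point $\mu X.H(X)$, which is contained in every $X$ with $H(X)\subseteq X$. It also has a greatest fixed point $\nu X.H(X)$, which contains every $X$ with $X\subseteq H(X)$.

## 2. Definitions and statement

**Terms.** Terms are finite or infinite trees over a set of variables and a signature $\Sigma$ of symbols of finite arity. When speaking of the symbol at a position, we count variables as symbols of arity zero. We write $t|_p$ for the subterm at position $p$, and $t[u]_p$ for the result of replacing it by $u$.

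Write $s=_n t$ if $s$ and $t$ have the same symbols at all positions of length less than $n$. This is an equivalence relation, and in the usual metric it says $d(s,t)\le 2^{-n}$. If $s=_n t$, then $s$ and $t$ have the same positions of length at most $n$.

**Steps.** Fix any term rewriting system. Its rules may be non-linear, and both sides may be infinite. The *root steps* are the instances $\ell\sigma\to_\varepsilon r\sigma$ of the rules. If $s|_p\to_\varepsilon u$, then $s\to_p s[u]_p$ is a *step at $p$*. The relation $\to$ is the union of all $\to_p$.

**Reductions.** Consider terms $(t_\beta)_{\beta\le\alpha}$ with steps $t_\beta\to_{p_\beta}t_{\beta+1}$ for $\beta<\alpha$. For $\beta\le\gamma\le\alpha$, call the interval $[\beta,\gamma]$ *$n$-quiet* if
$$t_\xi=_n t_\gamma\quad\text{and}\quad |p_\xi|\ge n\qquad\text{for all }\xi\text{ with }\beta\le\xi<\gamma .$$
Every interval is $0$-quiet, and subintervals of $n$-quiet intervals are $n$-quiet. The sequence is a *strongly convergent reduction*, or just a *reduction*, if

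> **(SC)** for every limit ordinal $\lambda\le\alpha$ and every $n$, there is $\beta<\lambda$ such that $[\beta,\lambda]$ is $n$-quiet.

This is the usual definition with its two limit conditions written out: $t_\xi$ tends to $t_\lambda$, and $|p_\xi|$ tends to infinity. Let $O$ be the set of endpoint pairs $(t_0,t_\alpha)$ of reductions of any ordinal length.

**The fixed point.** We write $R;S$ for composition in diagrammatic order and $R^*$ for reflexive-transitive closure. The *lifting* of $R$ is
$$\overline R=\{(f(s_1,\dots,s_k),f(t_1,\dots,t_k)) : f\in\Sigma,\ s_i\mathrel R t_i\text{ for all }i\}\cup\mathrm{Id}.$$
Since $\overline S$ is reflexive, we always have $R\subseteq R;\overline S$.

The abstract of [1] uses arbitrary steps in the fixed-point formula, while its Section 4 uses root steps. To cover both, fix any relation $A$ with ${\to_\varepsilon}\subseteq A\subseteq{\to}$, and put
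$$F(R)=\nu S.\,(A\cup\overline R)^*;\overline S,\qquad I=\mu R.\,F(R).$$
All the operations involved are monotone, so these fixed points exist.

**Proof trees.** There are judgements $s\to^\infty t$, *unmarked* judgements $s\rightharpoondown t$, and *marked* judgements $s\rightharpoondown^{<}t$. The rules are as follows [1, Definition 4.2].

- *Split.* Infer $s\to^\infty t$ from a finite, possibly empty chain from $s$ to some $u$, followed by $u\rightharpoondown t$. Each link of the chain is an $A$-step, which is a leaf, or a marked judgement.
- *Lift.* Infer $f(s_1,\dots,s_k)\rightharpoondown f(t_1,\dots,t_k)$, or its marked version, from $s_i\to^\infty t_i$ for $i=1,\dots,k$.
- *Id.* Infer $s\rightharpoondown s$, or its marked version, from no premises.

A finite or infinite proof tree is *valid* if no branch contains infinitely many marked judgements. Let $D$ be the set of pairs $(s,t)$ such that $s\to^\infty t$ has a valid proof tree.

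**Closed relations.** A relation $Q$ on terms is *closed* if it is reflexive and transitive, contains $\to_\varepsilon$, and satisfies, for every relation $S$,
$$S\subseteq Q;\overline S\quad\Longrightarrow\quad S\subseteq Q. \tag{C}$$
Informally, (C) says that we may use $Q$ to produce the root symbol of the target, and then continue in the same way in the arguments, forever.

> **Theorem.** For every term rewriting system, $O=I=D$, and this relation is the least closed relation.

## 3. The fixed point equals strong convergence

**Lemma 1.** *If $Q$ is closed, then $\overline Q\subseteq Q$ and ${\to}\subseteq Q$.*

*Proof.* Put $S=Q\cup\overline Q$. We have $Q\subseteq Q;\overline S$. Since $Q$ is reflexive, we also have $\overline Q\subseteq\overline S\subseteq Q;\overline S$. So (C) gives $\overline Q\subseteq Q$.

Now ${\to_p}\subseteq Q$ follows by induction on the length of $p$. Root steps lie in $Q$. If ${\to_p}\subseteq Q$, then ${\to_{ip}}\subseteq\overline Q\subseteq Q$, by reflexivity of $Q$ in the other arguments. ∎

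**Lemma 2.** *$I$ is the least closed relation.*

*Proof.* Put $P=(A\cup\overline I)^*$. Then $I=F(I)=\nu S.\,P;\overline S$, and hence $I=P;\overline I$. Since $\mathrm{Id}\subseteq\overline I\subseteq P$ and $P$ is transitive, this gives $I=P$. So $I$ is a preorder containing $\to_\varepsilon$. Moreover $I=\nu S.\,I;\overline S$, which gives (C).

Let $Q$ be closed. By Lemma 1, $(A\cup\overline Q)^*\subseteq Q$, so
$$F(Q)=(A\cup\overline Q)^*;\overline{F(Q)}\subseteq Q;\overline{F(Q)}.$$
By (C), $F(Q)\subseteq Q$. Hence $I\subseteq Q$. ∎

**Lemma 3.** *Every closed relation $Q$ contains $O$.*

*Proof.* Fix a reduction $(t_\beta)_{\beta\le\alpha}$. For $\gamma\le\alpha$ put
$$S_\gamma=\{(t_\beta|_p,\ t_\gamma|_p) : \beta\le\gamma,\ p\text{ is a position of }t_\gamma,\ [\beta,\gamma]\text{ is }|p|\text{-quiet}\}.$$
Since $(t_0,t_\alpha)\in S_\alpha$, it suffices to prove $S_\gamma\subseteq Q$ by induction on $\gamma$. By (C), it is enough at each stage to show $S_\gamma\subseteq Q;\overline{S_\gamma}$.

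Take a pair in $S_\gamma$, given by $\beta$ and $p$. If $\beta=\gamma$, it lies in $Q\subseteq Q;\overline{S_\gamma}$ by reflexivity. So let $\beta<\gamma$. For $\beta\le\delta<\gamma$, the interval $[\beta,\delta]$ is $|p|$-quiet and $p$ is a position of $t_\delta$. The induction hypothesis therefore gives
$$t_\beta|_p\mathrel Q t_\delta|_p\qquad(\beta\le\delta<\gamma). \tag{1}$$

*Suppose $\gamma=\delta+1$.* Since $|p_\delta|\ge|p|$, the position $p_\delta$ either has $p$ as a prefix or is disjoint from $p$. So either $t_\delta|_p\to t_\gamma|_p$ or $t_\delta|_p=t_\gamma|_p$. By (1), Lemma 1 and transitivity, the pair lies in $Q\subseteq Q;\overline{S_\gamma}$.

*Suppose $\gamma$ is a limit.* By (SC), choose $\delta$ with $\beta\le\delta<\gamma$ such that $[\delta,\gamma]$ is $(|p|+1)$-quiet. Then $t_\delta|_p$ and $t_\gamma|_p$ have the same root symbol. Each pair $(t_\delta|_{pi},\,t_\gamma|_{pi})$ of corresponding arguments lies in $S_\gamma$ by definition. Together with (1), this gives
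$$t_\beta|_p\ \mathrel Q\ t_\delta|_p\ \mathrel{\overline{S_\gamma}}\ t_\gamma|_p ,$$
as required. ∎

**Lemma 4.** *$O$ is closed.*

*Proof.* Reductions of length zero and one show that $O$ is reflexive and contains $\to_\varepsilon$. Condition (SC) at a limit $\lambda$ concerns only a final segment of the steps before $\lambda$. Hence the concatenation of two reductions is a reduction, and $O$ is transitive.

A reduction starting from $w|_p$ can also be *run inside $w$*: replace each of its terms $u$ by $w[u]_p$, and each step position $q$ by $pq$. This turns $m$-quiet intervals into $(m+|p|)$-quiet intervals. So the result is a reduction, and it is $|p|$-quiet throughout.

To prove (C), let $S\subseteq O;\overline S$ and $s\mathrel S t$. Adding $\mathrm{Id}$ to $S$ preserves the inclusion, so we may assume that $S$ is reflexive. Then terms related by $\overline S$ have the same root symbol and $S$-related arguments.

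We construct terms $s_n$, starting with $s_0=s$, such that
$$s_n=_n t,\qquad s_n|_p\mathrel S t|_p\quad\text{for every position $p$ of $t$ of length $n$}. \tag{2}$$
Given $s_n$, choose for each such $p$ a term $u_p$ with
$$s_n|_p\mathrel O u_p\mathrel{\overline S}t|_p .$$
There are finitely many such positions, and they are pairwise disjoint. Run the corresponding reductions inside $s_n$, one after another. This gives an $n$-quiet reduction $\rho_n$ from $s_n$ to a term $s_{n+1}$ with $s_{n+1}|_p=u_p$ for each $p$. Since $u_p\mathrel{\overline S}t|_p$, condition (2) holds for $n+1$.

Concatenate $\rho_0,\rho_1,\dots$. Let $\alpha_n$ be the index at which $\rho_n$ starts, and let $\alpha=\sup_n\alpha_n$.

If $\alpha=\alpha_m$ for some $m$, then $s_m=s_n=_n t$ for all $n\ge m$. So $s_m=t$, and $s\mathrel O t$.

Otherwise $\alpha$ is a limit, and we place $t$ at index $\alpha$. Every smaller limit ordinal lies in some interval $(\alpha_n,\alpha_{n+1}]$, where (SC) is inherited from $\rho_n$. For $m\ge n$, all steps of $\rho_m$ have depth at least $n$, and all its terms $u$ satisfy $u=_n s_m=_n t$. Thus $[\alpha_n,\alpha]$ is $n$-quiet for each $n$, which is (SC) at $\alpha$. Again $s\mathrel O t$. ∎

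Since $I$ is closed, Lemma 3 gives $O\subseteq I$. Since $O$ is closed, Lemma 2 gives $I\subseteq O$. Therefore
$$O=\mu R.\,\nu S.\,(A\cup\overline R)^*;\overline S .$$

## 4. Proof trees

**Lemma 5.** *$D=I$.*

*Proof that $D\subseteq I$.* In a valid tree, call a node $s\to^\infty t$ *bad* if $(s,t)\notin I$. We claim that above every bad node $v$ there is a marked node with a bad premise.

Suppose not. Then the pair at each marked node above $v$ lies in $\overline I$, and hence in $I$. Let $S$ be the set of pairs at the $\to^\infty$-nodes at or above $v$. Each of these nodes is inferred by Split, from a chain of links in $I$ followed by a pair in $\overline S$. Hence $S\subseteq I;\overline S$. By (C), $S\subseteq I$, contradicting the badness of $v$.

If the root were bad, repeated use of the claim would give a branch with infinitely many marked nodes. So the root is not bad.

*Proof that $I\subseteq D$.* It suffices to show $F(D)\subseteq D$. Put $S=F(D)$, so that
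$$S=(A\cup\overline D)^*;\overline S .$$
As in [1], we unfold this equation. For a pair in $S$, choose a witnessing chain and apply Split.

- Mark each $\overline D$-link. Derive it by Id, or by Lift from valid trees.
- Leave the final $\overline S$-link unmarked. Derive it by Id, or by Lift from pairs in $S$, and repeat the construction at those pairs.

After its first marked node, a branch either ends or stays inside one valid tree. So the constructed tree is valid, and $S\subseteq D$. ∎

We have shown $O=I=D$, and by Lemma 2 this is the least closed relation. This proves the Theorem.

No property of the relation $\to_\varepsilon$ was used. In particular, the proof needs no linearity, orthogonality or finiteness assumption on the rules, and no bound on the length of reductions.

## References

[1] J. Endrullis, H. H. Hansen, D. Hendriks, A. Polonsky and A. Silva. Coinductive foundations of infinitary rewriting and infinitary equational logic. *Logical Methods in Computer Science* 14(1:3), 2018. arXiv:1706.00677. Earlier versions: arXiv:1306.6224 and RTA 2015 (arXiv:1505.01128).

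[2] R. Cerda and A. Saurin. Compression for coinductive rewriting and the cut-elimination of non-wellfounded proofs. *MFCS 2026*, LIPIcs 386. Extended version: arXiv:2510.08420.

[3] Ł. Czajka. A new coinductive confluence proof for infinitary lambda calculus. *Logical Methods in Computer Science* 16(1:31), 2020. arXiv:1808.05481.

[4] N. Dershowitz, S. Kaplan and D. A. Plaisted. Rewrite, rewrite, rewrite, rewrite, rewrite, … *Theoretical Computer Science* 83(1):71–96, 1991.

[5] J. Endrullis and A. Polonsky. Infinitary rewriting coinductively. *TYPES 2011*, LIPIcs 19, 16–27, 2013.

[6] J. R. Kennaway, J. W. Klop, M. R. Sleep and F.-J. de Vries. Transfinite reductions in orthogonal term rewriting systems. *Information and Computation* 119(1):18–38, 1995.

[7] J. W. Klop and R. C. de Vrijer. Infinitary normalization. In *We Will Show Them: Essays in Honour of Dov Gabbay*, vol. 2, 169–192. College Publications, 2005.

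[8] A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific Journal of Mathematics* 5(2):285–309, 1955.
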